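\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Per}{\mathrm{Per}}
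\newcommand{\tr}{\mathrm{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Non-vanishing mod $p$ of theta lifts from $\mathrm{O}_m$ to genus $m-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, under explicit local conditions, that the theta lift from a definite orthogonal group $\Or_m$ over $\Q$, $m\ge5$, to Siegel modular forms of genus $m-2$ preserves $p$-primitivity, except possibly for forms that are invariant modulo $p$ under the spin group. In genus $m-3$ the statement fails for every $m\ge5$ and every $p\ge5$. We also extend Zhang's theorem in genus $m-1$ to all definite quadratic spaces. The main step is the non-vanishing modulo $p$ of $\SO_2$-periods on $\Or_m$, which we deduce from mixing, multiplicity one modulo $p$ and the distribution of CM points.
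\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A theta lift that is non-zero over $\C$ may still be divisible by a given prime $p$. Non-vanishing over $\C$ is governed by the Rallis inner product formula \cite{GQT}. That formula does not control the divisibility of Fourier coefficients, which is what applications to congruences and Selmer groups require. We study this divisibility for lifts from definite orthogonal groups.

\subsection{Theta lifts modulo $p$}

Let $(U,Q)$ be a positive definite quadratic space over $\Q$ of dimension $m$, and let $H=\Or(U)$.

\begin{question}
For which $g$ does a $p$-primitive automorphic form on $H$ have a $p$-primitive theta lift to Siegel modular forms of genus $g$?
\end{question}

Positive answers are known, under various conditions, in the following cases:
\begin{enumerate}
\item the stable range $g\ge m$, where a suitable Fourier coefficient is a single value of the form;
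\item $(m,g)=(4,2)$, the Yoshida lift, by Jia \cite{Jia} and Hsieh--Namikawa \cite{HN};
\item $(m,g)=(2n+1,2n)$, by Zhang \cite{Zhang}, for weights of dimension greater than one and for diagonal forms $\sum\delta_ix_i^2$ such that, among other things, all the products $\delta_1\delta_2\delta_{2k-1}\delta_{2k}$ are squares.
\end{enumerate}
In genus $m-1$ the Fourier coefficients are periods over $\Or_1=\{\pm1\}$. In genus $m-2$ they are periods over $\Or_2$, that is, sums over class groups of unbounded size. We treat this case for all $m\ge5$.

Fix a lattice $L\subset U$ and a finite, possibly empty, set $\Sb$ of primes outside which $L$ is self-dual. Let $K=\prod_qK_q$ be a compact open subgroup of $H(\A_f)$ with $K_q=\Or(L_q)$ for $q\notin\Sb$. Fix an odd prime $p\notin\Sb$ and an isomorphism $\C\simeq\C_p$. Let $\cO$, $\fP$ and $\kappa$ be the valuation ring of $\C_p$, its maximal ideal and its residue field.

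Let $\M_\lambda$ be the irreducible representation of $H$ attached to a partition $\lambda=(\lambda_1,\lambda_2,\dots)$. We always assume that $\lambda$ has at most $g$ non-zero parts, since otherwise the archimedean lift is zero \cite{KV}. A $p$-integral form $\ff$ of weight $\lambda$ and level $K$ has a reduction $\overline{\ff}_p\colon H(\A_f)\to\M_\lambda(\kappa)$; see \S\ref{sec:forms} for the definitions. A function on $H(\A_f)$ is \emph{spin-invariant} if it is fixed by right translation by $\Spin(U)(\A_f)$. We use three conditions.

\begin{itemize}
\item[(H1)] For each $q\in\Sb$ there is an anisotropic subspace $P_q\subset U_q$ of dimension $m-g$ such that $\Or(P_q)\subset K_q$.
\item[(H2)] $p>2(\lambda_1+\lambda_2)+3$, and $\M_\lambda(\kappa)$ is irreducible under $K_p$.
\item[(H3)] If $m\le8$, then $p\nmid q^2-1$ and $P_q^\perp$ is isotropic for each $q\in\Sb$.
\end{itemize}

For odd $q$ and $K_q=\Or(L_q)$, condition (H1) holds in genus $m-2$ as soon as $L_q$ has a Jordan component of rank at least $3$. Other levels are covered by Remark \ref{rem:level}. For $\lambda=0$, condition (H2) says that $p\ge5$. In general it holds for $p\ge4\lambda_1+m$, by \cite[II.5.6]{Jantzen} and Steinberg's restriction theorem.

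\begin{theorem}\label{thm:main}
Let $m\ge5$ and $g=m-2$, and assume \textup{(H1)}, \textup{(H2)} and \textup{(H3)}. There is an explicit Bruhat--Schwartz function $\phi$ on $U(\A_f)^g$, independent of $p$ and $\lambda$ and equal to the characteristic function of $L_q^g$ at every $q\notin\Sb$, with the following properties. Let $\ff$ be a $p$-integral form of weight $\lambda$ and level $K$.
\begin{enumerate}
\item The theta lift $\Theta_{\phi,\ff}$ is $p$-integral.
\item If $\overline{\ff}_p$ is not spin-invariant, then $\Theta_{\phi,\ff}$ is $p$-primitive. This applies to every $p$-primitive $\ff$ when $\dim\M_\lambda>1$.
\end{enumerate}
\end{theorem}

The form $\ff$ need not be a Hecke eigenform, and nothing is assumed about $L$-values or about Galois representations attached to $\ff$. The theory over $\C$ suggests asking for the same statement in the whole range $g\ge m/2$. That statement is false, and the genus $m-2$ is optimal.

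\begin{theorem}\label{thm:sharp}
Let $m\ge5$, let $Q$ be the sum of $m$ squares, and take $L=\Z^m$, $\Sb=\{2\}$ and $\lambda=0$. There are a level $K$ and a $\Z$-valued form $\ff$ of level $K$ such that:
\begin{enumerate}
\item the hypotheses of Theorem \ref{thm:main}(2) hold for every $p\ge5$, and \textup{(H1)} holds even for $g=m-3$;
\item $\Theta_{\phi,\ff}=0$ for every $g\le m-3$ and every $\phi$.
\end{enumerate}
\end{theorem}

In genus $m-1$ a short argument suffices. Here (H1) only says that each $K_q$ contains a reflection.

\begin{theorem}\label{thm:one}
Let $m\ge3$ and $g=m-1$, and assume \textup{(H1)}. Let $\phi$ be adapted in the sense of Definition \ref{def:adapted}. If $\ff$ is $p$-integral and the values of $\overline{\ff}_p$ span $\M_\lambda(\kappa)$, then $\Theta_{\phi,\ff}$ is $p$-primitive.
\end{theorem}

The spanning hypothesis is the one in the final form of Zhang's theorem \cite[\S7]{Zhang}. It amounts to $p$-primitivity when $\M_\lambda(\kappa)$ is irreducible. Zhang's Bruhat--Schwartz function is adapted. So Theorem \ref{thm:one} gives the primitivity theorem of \cite{Zhang} without its conditions (C1) and (C4), and for either parity of $m$.

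At level one, Theorem \ref{thm:main} has a classical formulation.

\begin{corollary}\label{cor:unimodular}
Let $L_1,\dots,L_h$ represent the classes of positive definite even unimodular lattices of rank $m$, and let $r(L_i,S)$ be the number of representations of $S$ by $L_i$. The vectors
\[
\big(r(L_i,S)/\#\Or(L_i)\big)_{1\le i\le h},\qquad S\text{ positive definite of size }m-2,
\]
generate the $\Z[1/6]$-module $\Z[1/6]^h$.
\end{corollary}

\begin{remark}
Theorem \ref{thm:sharp} leaves room for a result in the range $m/2\le g\le m-3$ for eigenforms whose residual Galois representation has large image. We prove nothing in that direction. We also do not claim that (H2) and (H3) are necessary.
\end{remark}

\subsection{Toric periods}

If $\Theta_{\phi,\ff}$ vanishes modulo $\fP$ in genus $m-2$, then so do many $\SO_2$-periods of a coordinate $F$ of $\overline{\ff}_p$. We embed a quaternion algebra $B$ in $U$ and restrict $F$ to $\SO(B)$. This gives a form $\Psi$ on $B^\times\times B^\times$, whose $\SO_2$-periods are sums $\sum_t\Psi(ta,t^{-1}b)$ over ring class groups.

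When $\Psi=f_1\otimes f_2$, these sums are convolutions, and their Fourier transforms are products of two toric periods on $B^\times$. Both factors can be made non-zero by the method of Vatsal \cite{Vatsal} and Cornut--Vatsal \cite{CV}. This factorization is the idea of Hsieh--Namikawa \cite{HN}, whose input is a pure tensor from the start.

For $m\ge5$ the restriction $\Psi$ might be zero, and in general it is not a pure tensor. Hecke operators do not always make it one, since multiplicity one modulo $p$ can fail on $B^\times$ (see \cite{Manning}). We therefore first translate $F$ by the centralizer of $\Or_2$, so that $\Psi$ acquires a non-zero component that is very wildly ramified at the bad primes where $B$ splits. For this component the Taylor--Wiles hypothesis is automatic and all the local deformation rings are smooth. Diamond's argument \cite{Diamond} then gives multiplicity one, and a Hecke operator produces the pure tensor that we need.

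The proof of Theorem \ref{thm:one} is in the spirit of Kitaoka's proof that theta series of genus $m-1$ are linearly independent over $\C$ \cite{Kitaoka}.

\subsection*{Outline}
Section \ref{sec:forms} fixes the definitions. In \S\ref{sec:periods} we choose $\phi$ and pass from Fourier coefficients to periods. In \S\ref{sec:lifts} we prove Theorem \ref{thm:one}, and we deduce Theorem \ref{thm:main} and its corollary from a theorem on toric periods, which is proved in \S\ref{sec:heart}. Theorem \ref{thm:sharp} is proved in \S\ref{sec:sharp}. The appendix proves the two results on $B^\times$ that \S\ref{sec:heart} uses.

\subsection*{Notations}
\begin{enumerate}
\item We put $\Sigma=\Sb\cup\{p\}$ and $\langle x,y\rangle=Q(x+y)-Q(x)-Q(y)$. A $\Z_q$-lattice is \emph{self-dual} if $Q$ is integral and $\langle\ ,\ \rangle$ is perfect on it. The orthogonal group of a non-degenerate subspace acts trivially on the orthogonal complement.
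\item Groups act on functions by right translation. A function is \emph{smooth} if its stabilizer is open. A bar over an $\cO$-valued object denotes reduction modulo $\fP$.
\item For a $\Q$-algebra $D$ we put $\widehat D=D\otimes\A_f$. The reduced norm of a quaternion algebra $B$ is $\Nm$, its kernel is $B^1$, and $x\mapsto\bar x$ is the main involution.
\end{enumerate}

\section{Automorphic forms and theta lifts}\label{sec:forms}

\subsection{Forms on $H$}
Fix a lattice $\M_\lambda(\cO)$ stable under the group scheme $\Or(L_p)$, and write $\rho_\lambda$ for the action. A form of weight $\lambda$ and level $K$ is a map $\ff\colon H(\A_f)\to\M_\lambda(\C)$ with $\ff(\gamma hk)=\rho_\lambda(\gamma)\ff(h)$ for $\gamma\in H(\Q)$ and $k\in K$. Its $p$-adic avatar $\ff_p(h)=\rho_\lambda(h_p)^{-1}\ff(h)$ satisfies
\[
\ff_p(\gamma hk)=\rho_\lambda(k_p)^{-1}\ff_p(h).
\]
We call $\ff$ \emph{$p$-integral} if $\ff_p$ has values in $\M_\lambda(\cO)$, and \emph{$p$-primitive} if in addition $\overline{\ff}_p\ne0$.

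\begin{lemma}\label{lem:tits}
Let $m\ge5$. A smooth function on $H(\Q)\backslash H(\A_f)$ that is fixed by an unbounded subgroup of $\Spin(U_q)$ is spin-invariant. Likewise, let $B$ be a definite quaternion algebra. A smooth function on $B^\times\backslash\widehat B^\times$ that is fixed by an unbounded subgroup of $B^1_q$ is fixed by $\widehat B^1$.
\end{lemma}

\begin{proof}
An unbounded open subgroup of a simply connected almost simple $q$-adic group is the whole group \cite{Prasad}. Now apply strong approximation with respect to $q$.
\end{proof}

\subsection{Theta lifts}
Let $(\rho_\tau,\M_\tau)$ be the polynomial representation of $\GL_g$ of highest weight $\lambda$, with a $\GL_g$-stable lattice $\M_\tau(\cO)$. By \cite{KV} there is a non-zero pluriharmonic polynomial map $\Delta\colon U^g\to\mathrm{Hom}(\M_\lambda,\M_\tau)$ such that
\begin{equation}\label{eq:Delta}
\Delta(hxa)=\rho_\tau(a^{\mathrm t})\,\Delta(x)\,\rho_\lambda(h)^{-1}\qquad(h\in H,\ a\in\GL_g).
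\end{equation}
We scale $\Delta$ so that, as a polynomial on $L_p^g$, it is integral and non-zero modulo $\fP$. Over $\kappa$, the tuples with invertible Gram matrix form one dense orbit of $\Or_m\times\GL_g$. Hence
\begin{equation}\label{eq:nonzero}
\overline\Delta(z)\ne0\quad\text{whenever $z$ is a basis of a self-dual sublattice of $L_p$ of rank $g$.}
\end{equation}

For $x\in U^g$ put $S_x=\frac12(\langle x_i,x_j\rangle)_{i,j}$. Let $\phi$ be a $K$-invariant Bruhat--Schwartz function on $U(\A_f)^g$. The theta lift is
\[
\Theta_{\phi,\ff}(Z)=\int_{H(\Q)\backslash H(\A_f)}\ \sum_{x\in U^g}\phi(h^{-1}x)\,\Delta(x)\ff(h)\,e^{2\pi i\,\tr(S_xZ)}\,dh=\sum_Sa(S)e^{2\pi i\,\tr(SZ)}.
\]
It is a holomorphic Siegel modular form of genus $g$ and weight $\rho_\tau\otimes\det^{m/2}$. We give $K$ volume one. This differs from the normalization of \cite{Zhang} by the index $[H(\widehat\Z):K]$, which is assumed there to be prime to $p$.

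We call the lift \emph{$p$-integral} if $a(S)\in\M_\tau(\cO)$ for all $S>0$, and \emph{$p$-primitive} if in addition one of these coefficients is non-zero modulo $\fP$. If $\Sb\neq\emptyset$, the singular coefficients vanish for the function $\phi$ of Lemma \ref{lem:phi}.

Only the matrices $S_x$ occur. Let $S_x>0$, and let $P$ be the orthogonal complement of the span of $x$. Witt's theorem and unfolding give the finite sum
\begin{equation}\label{eq:coeff}
a(S_x)=\sum_{h\in\Or(P)(\Q)\backslash H(\A_f)/K}w_h\,\phi(h^{-1}x)\,\Delta(h_p^{-1}x)\,\ff_p(h),
\end{equation}
where $w_h^{-1}=\#(\Or(P)(\Q)\cap hKh^{-1})$. This order divides $2$ if $\dim P=1$, and it divides $24$ if $\dim P=2$.

\section{Bruhat--Schwartz function and toric periods}\label{sec:periods}

In this section we assume (H1), and either $g=m-1\ge2$, or $g=m-2\ge3$ and $p\ge5$.

\subsection{The choice of $\phi$}

\begin{definition}\label{def:adapted}
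A $\Z$-valued $K$-invariant Bruhat--Schwartz function $\phi=\otimes_q\phi_q$ is \emph{adapted} if $\phi_q=\mathbf 1_{L_q^g}$ for $q\notin\Sb$, and the following hold for each $q\in\Sb$:
\begin{enumerate}
\item there is a basis $z_q$ of $P_q^\perp$ such that $\phi_q(h^{-1}z_q)=\mathbf 1_{K_q}(h)$ for all $h\in H(\Q_q)$;
\item $\phi_q$ is right invariant under an open subgroup $J_q\subset\GL_g(\Z_q)$ with $\det J_q=\Z_q^\times$.
\end{enumerate}
\end{definition}

The function used in \cite{Zhang} is adapted, with $J_q=\GL_g(\Z_q)$. Property (1) is checked in \cite[\S5]{Zhang}. We prove Theorems \ref{thm:main} and \ref{thm:one} for every adapted $\phi$.

\begin{lemma}\label{lem:phi}
There is an adapted $\phi$ such that $\phi_q$ is supported on linearly independent tuples for each $q\in\Sb$.
\end{lemma}

\begin{proof}
Choose a basis $z_q$ of $P_q^\perp$ whose first two vectors are not orthogonal. Put
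\[
J_q=\mathrm{diag}(\Z_q^\times,1,\dots,1)\,(1+q^n\mathrm M_g(\Z_q)).
\]
No matrix $\mathrm{diag}(u,1,\dots,1)$ with $u\ne1$ preserves $S_{z_q}$. So by compactness, for large $n$, every $a\in J_q$ that preserves $S_{z_q}$ is so close to $1$ that $z_qa\in K_qz_q$.

The orbit map of $H\times\GL_g$ is submersive at $z_q$, so $K_qz_qJ_q$ is compact and open. Let $\phi_q$ be its characteristic function. If $h^{-1}z_q=kz_qa$ with $k\in K_q$ and $a\in J_q$, then $a$ preserves $S_{z_q}$. Hence $h^{-1}z_q\in K_qz_q$, and $h\in\Or(P_q)K_q=K_q$.
\end{proof}

For adapted $\phi$ and $p$-integral $\ff$, formula \eqref{eq:coeff} shows that $\Theta_{\phi,\ff}$ is $p$-integral.

Choose an anisotropic subspace $P_p\subset U_p$ of dimension $m-g$ such that $P_p\cap L_p$ is self-dual, and a basis $z_p$ of $P_p^\perp\cap L_p$. A self-dual lattice containing $z_p$ is the orthogonal sum of the span of $z_p$ and the unique self-dual lattice of $P_p$. So conditions (1) and (2) also hold at $p$, with $J_p=\GL_g(\Z_p)$.

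\subsection{Periods}
Put $K^\circ=\prod_{q\in\Sigma}\Or(P_q)\times\prod_{q\notin\Sigma}\Or(L_q)$.

\begin{definition}
Let $P\subset U$ be a rational subspace of dimension $m-g$ and let $h\in H(\A_f)$. The pair $(P,h)$ is \emph{admissible} if
\begin{enumerate}
\item $P\otimes\Q_q=h_qP_q$ for all $q\in\Sigma$;
\item for all $q\notin\Sigma$, with at most one exception, $h_qL_q$ is stable under the reflection along some vector of $P\otimes\Q_q$.
\end{enumerate}
Let $C\subset\SO(P)(\A_f)$ be the subgroup that stabilizes $h_qL_q$ for all $q\notin\Sigma$. For a function $F\colon H(\Q)\backslash H(\A_f)/K^\circ\to\kappa$ we put
\[
\Per(F;P,h)=\sum_{t\in\SO(P)(\Q)\backslash\SO(P)(\A_f)/C}F(th).
\]
\end{definition}

Replacing $C$ by an open subgroup multiplies this sum by an integer.

By \eqref{eq:nonzero} there is a linear form $\mu$ on $\M_\tau(\kappa)$ with $\mu\circ\overline\Delta(z_p)\ne0$. For $p$-integral $\ff$ we set
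\[
F_\ff(h)=\mu\big(\overline\Delta(z_p)\,\overline{\ff}_p(h)\big).
\]
This is a smooth function on $H(\Q)\backslash H(\A_f)$. It is fixed by $K^\circ$, by \eqref{eq:Delta}.

\begin{proposition}\label{prop:periods}
Let $\phi$ be adapted. If $\Theta_{\phi,\ff}$ is not $p$-primitive, then $\Per(F_\ff;P,h)=0$ for every admissible pair $(P,h)$.
\end{proposition}

\begin{proof}
Let $M$ be a $\Z[1/\Sigma]$-lattice in $P^\perp$. Let $X(M)$ be the set of cosets $h'K$ such that $h'_q=h_q$ for $q\in\Sigma$ and $h'_qL_q\cap(P^\perp\otimes\Q_q)=M_q$ for $q\notin\Sigma$. The group $\Or(P)(\A_f)$ acts on $X(M)$. Using representatives with $h'_q=h_q$ for $q\in\Sigma$, put
\[
b(M)=\sum_{h'\in\Or(P)(\Q)\backslash X(M)}w_{h'}F_\ff(h').
\]
Since $\det J_q=\Z_q^\times$, strong approximation for $\SL_g$ gives a basis $x$ of $M$ with $x\in h_qz_qJ_q$ for all $q\in\Sigma$. Write $x=h_pz_pa$ with $a\in J_p$. By \eqref{eq:coeff} and Definition \ref{def:adapted},
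\[
0=\mu\big(\rho_\tau(a^{\mathrm t})^{-1}\,\overline{a(S_x)}\big)=\sum_{M'\supset M}b(M').
\]
Only the finitely many integral lattices $M'\supset M$ contribute. Descending induction gives $b(M)=0$ for all $M$.

Take the lattice $M$ with $hK\in X(M)$. An isometry between primitive sublattices of a self-dual $\Z_q$-lattice extends to the whole lattice \cite{Kneser}. Hence $X(M)$ is a single orbit of $\Or(P)(\A_f)$.

If there is no exceptional prime, then $X(M)$ is also a single orbit of $\SO(P)(\A_f)$. If there is one, then $X(M)$ consists of two such orbits, and a rational reflection of $P$ exchanges them. Therefore
\[
b(M)=c\cdot\#(\SO(P)(\Q)\cap C)^{-1}\,\Per(F_\ff;P,h),
\]
with $c=\frac12$ in the first case and $c=1$ in the second.
\end{proof}

\section{Non-vanishing modulo $p$ of theta lifts}\label{sec:lifts}

\begin{proof}[Proof of Theorem \ref{thm:one}]
By the spanning hypothesis, $F_\ff(h)\ne0$ for some $h$. For a line $P$ the period is a single value of $F_\ff$. So it suffices to find a line $P=\Q w$ and an element $k\in\prod_{q\in\Sigma}K_q$ fixing $F_\ff$ such that $(P,hk)$ is admissible.

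At each $q\in\Sigma$ this is a non-empty open condition on $w$, invariant under scaling. Let $\Lambda$ be the $\Z[1/\Sigma]$-lattice with completions $h_qL_q$. At $q\notin\Sigma$, the reflection along $w\in\Lambda$ preserves $\Lambda_q$ if $Q(w)$ is a $q$-adic unit.

Choose $w_0\in\Lambda$ satisfying the conditions at $\Sigma$. Choose $w_1\in\Lambda$, independent of $w_0$, such that $Q(w_1)$ is a unit at every $q\notin\Sigma$ dividing $Q(w_0)$. Write $\Q w_0+\Q w_1=Ew_0$, where $E$ is an imaginary quadratic field and $Q(\alpha w_0)=\Nm(\alpha)Q(w_0)$. Let $\Sigma'\supset\Sigma$ be a finite set outside which $Q(w_0)$ is a unit and $\cO_{E,q}w_0\subset\Lambda_q$.

By Dirichlet's theorem for ray classes of $E$, there is $\alpha\in E^\times$ with the following properties:
\begin{itemize}
\item $\alpha$ is close to $1$ at the primes of $\Sigma$;
\item at each prime of $\Sigma'\setminus\Sigma$, the vector $\alpha w_0$ is close to one of $w_0,w_1$ that has unit norm there;
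\item $\alpha$ generates a prime ideal of $\cO_E[1/\Sigma']$.
\end{itemize}
Then $w=\alpha w_0$ lies in $\Lambda$, and $Q(w)$ is a unit at all primes outside $\Sigma$ but one. Proposition \ref{prop:periods} completes the proof.
\end{proof}

In genus $m-2$ we need the following theorem, which is proved in \S\ref{sec:heart}.

\begin{theorem}\label{thm:toric}
Let $m\ge5$, $g=m-2$ and $p>2(\lambda_1+\lambda_2)+3$, and assume \textup{(H3)}. Let $F\colon H(\Q)\backslash H(\A_f)/K^\circ\to\kappa$ be a smooth function whose $\Or(L_p)$-translates span a quotient of $\M_\lambda(\kappa)^\vee$. If $F$ is not spin-invariant, then $\Per(F;P,h)\ne0$ for some admissible pair $(P,h)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\phi$ from Lemma \ref{lem:phi}. Part (1) was noted after that lemma.

By (H2), the $K_p$-translates of $F_\ff$ span all the coordinates of $\overline{\ff}_p$. The image of the spin group is normal in $H(\A_f)$. So if $\overline{\ff}_p$ is not spin-invariant, neither is $F_\ff$. Theorem \ref{thm:toric} and Proposition \ref{prop:periods} then show that the lift is $p$-primitive.

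Finally, suppose that $\overline{\ff}_p$ is non-zero and spin-invariant. The intersection of $K_p$ with the image of $\Spin(U_p)$ is a normal subgroup with abelian quotient. It fixes a non-zero vector of $\M_\lambda(\kappa)$, so by (H2) it acts trivially, and $\dim\M_\lambda=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unimodular}]
Take $\Sb=\emptyset$ and $\lambda=0$, so that $a(S)=\sum_i\ff(L_i)r(L_i,S)/\#\Or(L_i)$. By \eqref{eq:coeff} the vectors lie in $\Z[1/6]^h$. It remains to show, for each $p\ge5$, that $\overline\ff\ne0$ implies $\overline{a(S)}\ne0$ for some $S>0$.

The genus consists of one spinor genus, so Theorem \ref{thm:main} settles the case where $\overline\ff$ is not constant. For constant $\overline\ff$, let $S$ correspond to the orthogonal complement $M$ of $A_2$ in $E_8^{m/8}$. It has determinant $3$. In any $L_i$, an embedded copy of $M$ is therefore primitive, with complement $A_2$. The two gluings of $M$ and $A_2$ differ by $-1$ on $A_2$. So there is just one such embedding up to isomorphism, and its automorphism group is the Weyl group of $A_2$. Thus $a(S)=\ff(E_8^{m/8})/6$.
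\end{proof}

\begin{remark}\label{rem:level}
Let $\ff$ have an arbitrary level $K'$ at $\Sb$, and choose anisotropic planes $P_q$ for $q\in\Sb$. Shrink $K'$ at $\Sb$ so that the compact groups $\Or(P_q)$ normalize it, and put $K=K'\prod_{q\in\Sb}\Or(P_q)$. For $\phi$ adapted to $K$, the lift of $\ff$ computed at level $K'$ is the lift of the trace $\sum_{k\in K/K'}k\ff$ computed at level $K$. Assume (H2), (H3) and $\dim\M_\lambda>1$. Then the lift of a $p$-integral $\ff$ to genus $m-2$ is $p$-primitive if and only if this trace is $p$-primitive. This criterion involves only the action of the local groups at $\Sb$.
\end{remark}

\section{Non-vanishing modulo $p$ of toric periods}\label{sec:heart}

We prove Theorem \ref{thm:toric} by contradiction. Thus we assume that $F$ is not spin-invariant and that
\begin{equation}\label{eq:V}
\Per(F;P,h)=0\quad\text{for all admissible pairs }(P,h).
\end{equation}
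Write $W_q=P_q^\perp$ for $q\in\Sigma$. For $q\in\Sb$ this space is isotropic, by (H3) or because its dimension is at least $5$. The following operations preserve all our assumptions.
\begin{enumerate}
\item[(a)] Add to $\Sb$ a prime $q\notin\Sigma$ with $p\nmid q^2-1$, taking for $P_q$ an anisotropic plane such that $P_q\cap L_q$ is self-dual.
\item[(b)] Replace $(F,L,P_q)$ by $(hF,hL,h_qP_q)$ for some $h\in H(\A_f)$. In particular, for $q\in\Sb$ we may translate $F$ by $\Or(W_q)$ without changing $P_q$.
\end{enumerate}

\subsection{A quaternion subspace}
By (a) we may assume that $2\in\Sb$.

\begin{lemma}
There is a definite quaternion algebra $B$, split at all primes outside $\Sb$, such that $(B,\Nm)$ embeds isometrically in $U$. For $m\ge7$ we may take $B$ of discriminant $2$.
\end{lemma}

\begin{proof}
For $m\ge7$ the codimension is at least $3$, so the Hasse--Minkowski theorem applies.

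For $m=5$, take a vector whose norm is the determinant of a diagonalization of $Q$. Its orthogonal complement is definite of square determinant, so it is some $(B,\Nm)$. For $q\notin\Sb$ the space $U_q$ has Witt index $2$, so its hyperplane $B_q$ is isotropic.

For $m=6$, let $d<0$ be the signed discriminant of $U$. The space $B_q$ embeds in $U_q$ if and only if the anisotropic kernel of $U_q\perp(B_q,-\Nm)$ has dimension at most $2$. This is automatic when $d\notin\Q_q^{\times2}$. Otherwise it says that $B_q$ is Witt equivalent to $U_q$, which forces $B_q$ to be split if $q\notin\Sb$. The parity of the number of ramified places can be adjusted at a prime ramified in $\Q(\sqrt d)$, and such a prime lies in $\Sb$.
\end{proof}

Fix such a subspace $B\subset U$, of discriminant $2$ if $m\ge7$. Note that $p\nmid q^2-1$ whenever $B_q$ is ramified. Using (a), add to $\Sb$ a new odd prime $q_0$. Let $\Sb_1$ be the set of primes of $\Sb$ at which $B$ splits, so that $q_0\in\Sb_1$. From now on $\Sigma$ is fixed.

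Choose an imaginary quadratic field $E$ such that $P_q$ is similar to $(E_q,\Nm)$ for all $q\in\Sigma$, and such that some prime outside $\Sigma$ ramifies in $E$. Each $E_q$ with $q\in\Sigma$ is a field, so $E$ embeds in $B$. Fix a maximal order $R\supset\cO_E$ of $B$.

For $q\in\Sigma$ choose $\beta_q\in B_q^\times$ with $P_q\simeq\beta_q^{-1}E_q$, taking $\beta_p=1$. Let $\beta\in\widehat B^\times$ have these components, and component $1$ elsewhere. For $q\notin\Sb$ the lattice $L_q$ contains two orthogonal hyperbolic planes, hence a copy of $R_q$. By Witt's theorem and (b) we may therefore assume that
\begin{equation}\label{eq:position}
P_q=\beta_q^{-1}E_q\quad(q\in\Sigma),\qquad L_q=R_q\perp(L_q\cap B_q^\perp)\quad(q\notin\Sb).
\end{equation}

The group $B^\times\times B^\times$ acts on $B$ by similitudes, via $(a,b)x=ax\bar b$. Let $\cG$ be the algebraic subgroup defined by $\Nm(ab)=1$. It maps onto $\SO(B)\subset H$, on rational, local and adelic points. The map $t\mapsto(t,t^{-1})$ identifies $E^\times/\Q^\times$ with the rotation group of the plane $E\subset B$.

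\subsection{Wildly ramified components}
Fix $q\in\Sb_1$, an identification $B_q=\mathrm M_2(\Q_q)$ and an integer $n_0\ge2$. Let $\Gamma(q^{n_0})\subset\SL_2(\Z_q)$ be the principal congruence subgroup. We identify the roots of unity of $q$-power order in $\C$ and in $\kappa$, and we fix a non-trivial additive character $\psi$ of $\Q_q$.

\begin{definition}
A smooth character $\xi$ of an open pro-$q$ subgroup $J\subset\SL_2(\Q_q)$ is \emph{deep} if:
\begin{itemize}
\item[(D1)] $\xi$ is non-trivial on $J\cap x\Gamma(q^{n_0})x^{-1}$ for every $x\in\GL_2(\Q_q)$;
\item[(D2)] in case $m\ge9$, every irreducible complex representation of $\GL_2(\Q_q)$ containing $\xi$ has a Langlands parameter that is irreducible on inertia.
\end{itemize}
Let $\ee_\xi$ be the projector onto the $\xi$-eigenspace. A \emph{deep idempotent} at $q$ is an operator $\ee_{\xi_1}\otimes\ee_{\xi_2}$ for $B_q^1\times B_q^1$, with $\xi_1$ and $\xi_2$ deep.
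\end{definition}

The set of deep characters is stable under conjugation by $B_q^\times$. The reflection $x\mapsto-\bar x$ exchanges the two factors. Hence the set of deep idempotents is stable under conjugation by $\Or(B_q)$.

We identify the Lie algebra $\mathfrak{so}(U')$ of a quadratic space $U'$ with $\wedge^2U'$, and we write $(\ ,\ )$ for the induced bilinear form. We also use a standard fact, valid over $\kappa$ since $q\ne p$. A vector in a smooth representation of $\Q_q^k$ is zero if its image in every twisted Jacquet module is zero. Consequently, a vector that is not fixed has non-zero image for some non-trivial character.

\begin{lemma}\label{lem:direction}
Let $F_1\colon H(\Q)\backslash H(\A_f)\to\kappa$ be smooth and not spin-invariant. After translating $F_1$ by an element of $\Or(W_q)$, we can find
\begin{itemize}
\item a non-degenerate subspace $U'$ with $B_q\subset U'\subset U_q$,
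\item a hyperbolic pair $v^+,v^-\in U'\cap W_q$, and
\item a vector $u\in U''=U'\cap\{v^+,v^-\}^\perp$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item The image of $F_1$ in the Jacquet module of $N=\exp(v^+\wedge U'')$, twisted by the character $\psi_u(\exp(v^+\wedge v))=\psi(\langle u,v\rangle)$, is non-zero.
\item The orthogonal projections of $v^-$ and $u$ to $B_q$ have Gram determinant $D\ne0$. If $m\ge9$, the valuation of $D$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P'=B_q\cap W_q$. Since $B_q$ is hyperbolic, $P'\simeq(P_q,-Q)$.

\emph{The case $m\ge9$.} Take $U'=U_q$ and any hyperbolic pair in $W_q$. By Lemma \ref{lem:tits}, some $u\ne0$ satisfies (1). The set of such $u$ is stable under an open subgroup of $\Or(U'')$. So we may assume that $u=u_P+u_W$ with $u_P\in P_q$ and $u_W\in W_q$ both non-zero.

Choose an orthogonal basis $v',u'$ of $P'$ with $Q(u')=-(1+\delta)Q(u_P)$, where $\delta\ne0$ is small. By varying $\delta$ we arrange that $\delta Q(v')Q(u_P)$ has odd valuation and that $Q(u')\ne Q(u_W)$. As $\dim B_q^\perp\ge5$, there are orthogonal vectors $v'',u''\in B_q^\perp$ with
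\[
Q(v'')=-Q(v'),\qquad Q(u'')=Q(u_W)-Q(u').
\]
By Witt's theorem, some $y\in\Or(W_q)$ maps $(v^-,u_W)$ to $(v'+v'',u'+u'')$. Transport all the data by $y$. The two projections become $v'$ and $u_P+u'$, so $D=-4\delta Q(v')Q(u_P)$.

\emph{The case $m\le8$.} Since $W_q=P'\perp B_q^\perp$ is isotropic, there is an anisotropic vector $w\in B_q^\perp$ such that $P'\perp\Q_qw$ is isotropic. Take $v^\pm$ in this ternary space, and put $U'=B_q\perp\Q_qw$.

We claim that some $u$ with $Q(u)\ne0$ satisfies (1). The argument goes back to Howe \cite{Howe}. We have $\Spin(U')=\mathrm{Sp}_4(\Q_q)$, and $N$ is the unipotent radical of the Siegel parabolic subgroup. Its characters are given by symmetric matrices of size $2$, and $Q(u)\ne0$ means that the matrix is invertible.

Let $\pi$ be the representation of $\mathrm{Sp}_4(\Q_q)$ generated by $F_1$, and let $Z\subset N$ be the centre of the Heisenberg radical. By Lemma \ref{lem:tits}, the image of $F_1$ in $\pi_{Z,\psi'}$ is non-zero for some $\psi'\ne1$. The Stone--von Neumann theorem and the formulas for the Weil representation hold over $\kappa$ (see \cite{Trias}). Thus $\pi_{Z,\psi'}=C_c^\infty(\Q_q)\otimes\pi'$ as a representation of the Jacobi group. Here the first factor is the Weil representation, and $\pi'$ is a smooth genuine representation of the metaplectic double cover of $\SL_2(\Q_q)$.

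View the image of $F_1$ as a function $\Q_q\to\pi'$, and take a non-zero value, say at $x$. An open subgroup of the cover that contains the upper unipotent group maps onto $\SL_2(\Q_q)$, so it is the whole cover, which is non-split. As $\pi'$ is genuine and $p\ne2$, our value is not fixed by the upper unipotent group. It therefore survives in the Jacquet module twisted by $b\mapsto\psi'(sb)$, for some $s\ne0$. The resulting character of $N$ has matrix $\left(\begin{smallmatrix}1&x\\x&x^2+s\end{smallmatrix}\right)$, which is invertible. This proves the claim.

Since $P'$ is anisotropic, $\langle v^-,w\rangle\ne0$, and the projection $v'$ of $v^-$ to $B_q$ has $Q(v')\ne0$. To compute $D$ we may add a multiple of $v^-$ to $u$, and so assume that $u\in B_q$. This gives $D=4Q(v')Q(u)\ne0$.
\end{proof}

The next proof approximates a twisted Jacquet module by a character of a compact group, as in \cite{MW}. It then uses the mixing argument of Eskin--McMullen \cite{EM}.

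\begin{lemma}\label{lem:deep}
Let $F_1\colon H(\Q)\backslash H(\A_f)\to\kappa$ be smooth and not spin-invariant. There are $y\in\Or(W_q)$ and a deep idempotent $\ee$ at $q$ such that $\ee yF_1$ does not vanish identically on $\Or(B)(\A_f)$.
\end{lemma}

\begin{proof}
We take the data of Lemma \ref{lem:direction} and put $X=v^-\wedge u$. For even $n\ge0$, let $a_n$ multiply $v^\pm$ by $q^{\pm n}$ and fix their orthogonal complement. It lies in $\Or(W_q)$ and in the image of the spin group. Let $\cQ\subset\SO(U_q)$ be the stabilizer of the line $\Q_qv^-$.

\emph{Step 1: an eigenvector.} Choose a lattice $\Lambda=\Lambda_{-1}\oplus\Lambda_0\oplus\Lambda_1$ in $\wedge^2U'$ such that $a_n$ acts on $\Lambda_i$ by $q^{in}$. Fix a large integer $j$. Let $F_2$ be the projection of $F_1$ to the $\psi_u$-eigenspace of $\exp(q^{-j}\Lambda_1)$. By Lemma \ref{lem:direction}(1), $F_2\ne0$.

Conjugation by $a_n^{-1}$ contracts the unipotent radical of $\cQ$ and fixes a Levi factor. Hence one compact open subgroup $\cQ_0\subset\cQ$ fixes $a_nF_1$ and $a_nF_2$ for all $n$.

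For $n$ large in terms of $j$, the set $K_n=\exp(q^{n-j}\Lambda)$ is a pro-$q$ group with $K_n=(K_n\cap N)(K_n\cap\cQ_0)$. The formula $\xi(\exp Z)=\psi(q^{-n}(X,Z))$ defines a character of $K_n$ that is trivial on $K_n\cap\cQ_0$. It follows that
\begin{equation}\label{eq:eigen}
\ee_\xi\,a_nF_1=a_nF_2 .
\end{equation}

\emph{Step 2: the character is deep.} Put $\mathfrak l=\mathfrak{sl}_2(\Z_q)$ and $J=\exp(q^{n-j+c}\mathfrak l)$. Here $c$ is a constant, independent of $j$ and $n$, such that $J\times J$ maps into $K_n$. Let $v_B$ and $u_B$ be the projections of $v^-$ and $u$ to $B_q$. The pullback of $\xi$ to $J\times J$ is $\xi_1\otimes\xi_2$, where
\[
\xi_i(\exp Z)=\psi\big(q^{-n}\tr(X_iZ)\big),
\]
and $X_1,X_2$ are, up to sign, the trace-free parts of $v_B\bar u_B$ and $\bar u_Bv_B$. In particular $\det X_i=D/4\ne0$.

Let $\mathfrak l^*$ be the dual lattice of $\mathfrak l$ for $\psi\circ\tr$. If $\xi_i$ is trivial on $J\cap x\Gamma(q^{n_0})x^{-1}$, then duality gives
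\[
(X_i+q^{j-c}\mathfrak l^*)\cap q^{n-n_0}x\,\mathfrak l^*x^{-1}\ne\emptyset .
\]
For large $j$, the absolute value of the determinant is a non-zero constant on the first set. On the second set it tends to zero with $n$, uniformly in $x$. So (D1) holds for large $n$.

Now let $m\ge9$, so that $q$ is odd. The element $q^{-n}X_i$ generates a ramified quadratic field and has odd valuation there. It therefore defines a ramified simple stratum $(\mathfrak I,\nu,q^{-n}X_i)$ with $\nu=2n+O(1)$ odd. (We may take $\psi$ of level one, as in \cite{BH}.) For large $j$ we have $U^\nu_{\mathfrak I}\cap\SL_2(\Q_q)\subset J$. Twist an irreducible representation containing $\xi_i$ so that its central character is trivial on $1+q\Z_q$. It then contains this stratum. By \cite[\S\S13--14 and 34]{BH} it is supercuspidal, and its parameter has odd Swan conductor. So the parameter is not induced from the unramified quadratic extension, and (D2) holds.

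Thus $\ee=\ee_{\xi_1}\otimes\ee_{\xi_2}$ is deep for large $n$, and it fixes $a_nF_2$ by \eqref{eq:eigen}.

\emph{Step 3: mixing.} The projections of $v^-$ to $B_q$ and to $B_q^\perp$ are both anisotropic. So the orbit map of $\SO(B_q)\times\SO(B_q^\perp)$ on the quadric $\SO(U_q)/\cQ$ is submersive at the line $\Q_qv^-$. Hence
\[
\mathcal N=\SO(B_q)\,\SO(B_q^\perp)\,\cQ_0
\]
is a neighbourhood of $1$, and it contains $K_n$ for large $n$.

The determinant and the spinor norm take the same values on $\Or(B)(\A_f)$ as on $H(\A_f)$. So there is $b\in\Or(B)(\A_f)$ such that $s\mapsto F_2(sb)$ is non-zero on a non-empty open subset of $\Spin(U)(\Q)\backslash\Spin(U)(\A_f)$. The action of $\Spin(U_q)$ on this compact space is ergodic by strong approximation, hence mixing by the Howe--Moore theorem \cite{HM}. Apply mixing to lifts of $ba_nb^{-1}$, to this open set and to a small neighbourhood of $1$. For every large even $n$ we obtain $k\in\mathcal N$ with $F_2(bka_n)\ne0$.

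Since $\cQ_0$ fixes $a_nF_2$, there is $y'\in\SO(B_q^\perp)$ such that $y'a_nF_2$ does not vanish identically on $\Or(B)(\A_f)$. This function is fixed by $\ee$, because $y'$ commutes with $\ee$.

By \eqref{eq:eigen}, $y'a_nF_2$ is a linear combination of functions $y'k'a_nF_1$ with $k'\in K_n\subset\mathcal N$. Each of these has the form $b'yF_1$ with $b'\in\SO(B_q)$ and $y\in\SO(B_q^\perp)a_n\subset\Or(W_q)$. For one of them, $\ee b'yF_1$ is non-zero on $\Or(B)(\A_f)$. Then $y$ and $b'^{-1}\ee b'$ have the required property.
\end{proof}

The function $\ee yF_1$ is again not spin-invariant, because deep characters are non-trivial. So we can apply Lemma \ref{lem:deep} at each $q\in\Sb_1$ in turn, and use (b) to absorb the elements $y$ into $F$. We obtain a product $\ee=\prod_{q\in\Sb_1}\ee_q$ of deep idempotents such that $\ee F$ is non-zero at some point of $\Or(B)(\A_f)$.

By \eqref{eq:position}, this point can be written as $bs$ with $b\in\SO(B)(\A_f)$ and $s\in\Or(B)(\A_f)\cap K^\circ$. Since $s$ fixes $F$, we have $(s\ee s^{-1}F)(b)\ne0$. Replacing $\ee$ by $s\ee s^{-1}$, we may assume that
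\begin{equation}\label{eq:restriction}
\ee F\text{ does not vanish identically on }\SO(B)(\A_f).
\end{equation}

\subsection{Passage to $B^\times\times B^\times$}\label{ss:passage}
Let $\cF$ be the space of smooth functions $B^\times\backslash\widehat B^\times\to\kappa$ fixed by $R^\Sigma=\prod_{q\notin\Sigma}R_q^\times$. Let $\cE\subset\cF$ be the subspace fixed by $\widehat B^1$. Put
\[
Y=\A_f^\times\prod_{q\in\Sigma}E_q^\times\subset\widehat E^\times .
\]

A \emph{CM pair} is a pair $(a,b)\in\widehat B^\times\times\widehat B^\times$ with $a_q,b_q\in E_q^\times$ for all $q\in\Sigma$. It is \emph{balanced} at $q\notin\Sigma$ if $b_q\in E_q^\times a_qR_q^\times$. Let $\Psi\in\cF\otimes\cF$ be fixed by $(y,y^{-1})$ for all $y\in Y$. We put
\[
I(\Psi;a,b)=\sum_{t\in E^\times\backslash\widehat E^\times/C(a,b)}\Psi(ta,t^{-1}b),\qquad
C(a,b)=Y\cdot\big(\widehat E^\times\cap aR^\Sigma a^{-1}\cap bR^\Sigma b^{-1}\big).
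\]

We now extend $F|_{\cG(\A_f)}$ to $\widehat B^\times\times\widehat B^\times$. Let $Z^0=\prod_{q\in\Sigma}(1+2q\Z_q)$, a torsion-free central subgroup of $\widehat B^\times$. The products
\[
\gamma\,x\,(z,1)\,k\qquad\big(\gamma\in B^\times\times B^\times,\ x\in\cG(\A_f),\ z\in Z^0,\ k\in R^\Sigma\times R^\Sigma\big)
\]
form an open subgroup. Let $\widetilde F$ be equal to $F(x)$ at such a product, and to zero elsewhere.

This is well defined. Indeed, $\Q_{>0}\cap\widehat\Z^\times=\{1\}$, so the similitude factor of the product determines $z$ and the similitude factors of $\gamma$ and $k$. Moreover, $F$ is left invariant under $\cG(\Q)$, and by \eqref{eq:position} it is right invariant under $\cG(\A_f)\cap(R^\Sigma\times R^\Sigma)$.

The extension commutes with translation by $\cG(\Q_q)$ for $q\in\Sigma$. Put
\[
\Psi(a,b)=\widetilde F(a\beta,b).
\]
Then $\Psi\in\cF\otimes\cF$. It is fixed by $(y,y^{-1})$ for $y\in Y$, because $(\beta_q^{-1}t\beta_q,t^{-1})$ is a rotation of $P_q$ for $t\in E_q^\times$.

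\begin{lemma}\label{lem:vanish}
\begin{enumerate}
\item If a CM pair $(a,b)$ is balanced at all $q\notin\Sigma$ with at most one exception, then $I(\Psi;a,b)=0$.
\item If it is balanced at all $q\notin\Sigma$, then $I((yT_q\otimes1)\Psi;a,b)=0$ for every $y\in Y$ and every Hecke operator $T_q$ with $q\notin\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $(a\beta,b)=\gamma x(z,1)k$ as above, since otherwise all the terms vanish. Let $P=\gamma^{-1}E$, a rational plane in $B$. Then
\[
\Psi(ta,t^{-1}b)=F\big(\gamma^{-1}(t,t^{-1})\gamma\,x\big),
\]
and $\gamma^{-1}(t,t^{-1})\gamma$ runs through $\SO(P)(\A_f)$. We check that $(P,x)$ is admissible.

For $q\in\Sigma$ we have $x_q^{-1}(P\otimes\Q_q)=(a_q\beta_q,b_q)^{-1}E_q=P_q$. For $q\notin\Sigma$ we have
\[
x_qL_q=\gamma^{-1}(a_qR_q\bar b_q)\perp(L_q\cap B_q^\perp).
\]
If $b_q\in sa_qR_q^\times$ with $s\in E_q^\times$, then $a_qR_q\bar b_q=(a_qR_q\bar a_q)\bar s$. This lattice is stable under $v\bar s\mapsto-\bar v\bar s$, which is the reflection along $\bar s\in E_q$. So $x_qL_q$ is stable under the reflection along $\gamma^{-1}\bar s\in P\otimes\Q_q$.

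Thus $(P,x)$ is admissible. The image of $C(a,b)$ stabilizes the lattices $x_qL_q$ for $q\notin\Sigma$. Hence $I(\Psi;a,b)$ is an integer multiple of $\Per(F;P,x)$, which vanishes by \eqref{eq:V}.

(2) Replacing $a$ by $ay$, we may assume that $y=1$. Write $(T_q\otimes1)\Psi(a,b)=\sum_\alpha\Psi(a\alpha,b)$ with $\alpha\in B_q^\times$. Group the cosets $a_q\alpha R_q^\times$ into orbits under $E_q^\times\cap a_qR_q^\times a_q^{-1}\cap b_qR_q^\times b_q^{-1}$. Each orbit contributes an integer multiple of $I(\Psi;a\alpha,b)$. The pair $(a\alpha,b)$ is balanced away from $q$, so (1) applies.
\end{proof}

\subsection{End of the proof}\label{ss:end}
For $q\in\Sb$ let $\cU_q\subset B_q^\times$ be an open pro-$q$ subgroup normalized by $E_q^\times$. Let $\cA\subset\cF$ be the space of functions that are fixed by all the $\cU_q$, and whose translates under $R_p^\times=\GL_2(\Z_p)$ span a direct sum of representations
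\[
\Sym^k(\kappa^2)\otimes{\det}^j,\qquad 0\le k\le\lambda_1+\lambda_2 .
\]
It has finite dimension.

We have $\Psi\in\cA\otimes\cF$ if the $\cU_q$ are small. Indeed, the first factor $\SL_2$ of $\cG$ acts on $L_p$ with weights $1,1,-1,-1,0,\dots,0$. So its weights on $\M_\lambda$ are at most $\lambda_1+\lambda_2<p-1$. It follows that $\M_\lambda(\kappa)^\vee$ is a direct sum of symmetric powers of degree at most $\lambda_1+\lambda_2$. The central subgroup $1+p\Z_p$ of the first factor fixes $\Psi$, and $\SL_2(\F_p)$ has index prime to $p$ in $\GL_2(\F_p)$. This gives the claim.

Let $\T\subset\mathrm{End}(\cA)$ be the commutative algebra generated by $Y$ and the $T_q$ with $q\notin\Sigma$. The next two propositions are proved in the appendix.

\begin{proposition}\label{prop:mult}
\begin{enumerate}
\item The algebra $\T$ is spanned linearly by the operators $yT_q$ with $y\in Y$ and $q\notin\Sigma$.
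\item Let $n_0$ be large in terms of $\Sigma$. Let $\ee_1=\prod_{q\in\Sb_1}\ee_{\xi_q}$ with all $\xi_q$ deep, and let $\fm$ be a maximal ideal of $\T$ with $\ee_1\cA_\fm\ne0$. Then $\cA[\fm]$ has dimension one and is not contained in $\cE$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:CM}
Let $f_1,f_2\in\cF\setminus\cE$ be eigenvectors of $Y$ modulo $\cE$, with the same character $\chi$. Let $\Psi'\in f_1\otimes f_2+\cF\otimes\cE$ be fixed by $(y,y^{-1})$ for all $y\in Y$. Then $I(\Psi';a,b)\ne0$ for some CM pair $(a,b)$ that is balanced at all $q\notin\Sigma$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Carry out the construction above with $n_0$ as in Proposition \ref{prop:mult}. By \eqref{eq:restriction}, after conjugating the first factor of $\ee$ by $\beta$, we have $(\ee_1\otimes\ee_2)\Psi\ne0$. Here each $\ee_i$ is a product of projectors attached to deep characters.

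The same inequality holds for the component $\Psi_\fm\in\cA_\fm\otimes\cF$ at some maximal ideal $\fm$. So $\ee_1\cA_\fm\ne0$. Since $\ee_2$ kills $\cE$, the image of $\Psi_\fm$ in $\cA\otimes(\cF/\cE)$ is non-zero. Hence there is $T\in\T$ such that the image of $\Psi'=(T\otimes1)\Psi$ in $\cA\otimes(\cF/\cE)$ is non-zero and is killed by $\fm\otimes1$.

By Proposition \ref{prop:mult}(2), $\Psi'\in f_1\otimes f_2+\cF\otimes\cE$, where $f_1$ spans $\cA[\fm]$ and $f_1,f_2\notin\cE$. The function $f_1$ is an eigenvector of $Y$. As $\Psi'$ is fixed by all $(y,y^{-1})$, the function $f_2$ is an eigenvector modulo $\cE$ with the same character.

Proposition \ref{prop:CM} now gives an everywhere balanced CM pair with $I(\Psi';a,b)\ne0$. But this sum vanishes by Proposition \ref{prop:mult}(1) and Lemma \ref{lem:vanish}(2). This contradiction proves the theorem.
\end{proof}

\section{Optimality of the genus}\label{sec:sharp}

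The example below twists a Fourier coefficient of a theta series by a spinor character. It rests on the classical observation of Kneser and Weil that representation numbers in codimension at least three do not distinguish spinor genera.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Normalize the spinor norm $\mathrm{sn}$ so that the reflection along $v$ has spinor norm $Q(v)$. Using Hilbert symbols, put $\theta(h)=\prod_q(2,\mathrm{sn}(h_q))_q$. This character of $H(\A_f)$ is trivial on $H(\Q)$, and on $\Or(L_q)$ for odd $q$.

It is non-trivial on $\SO(P)(\A_f)$ for every rational subspace $P$ of dimension at least $2$. Indeed, $P$ contains a plane similar to an imaginary quadratic field, and some prime splits in that field and is inert in $\Q(\sqrt2)$.

Comparing determinants and Hasse invariants shows that $U_2$ contains orthogonal vectors $e_1,\dots,e_5$ of norms $1,-2,5,-1,10$. The span $X_3$ of $e_1,e_2,e_3$ is anisotropic, since $(2,-5)_2=-1$. The span $P_2$ of $e_2,e_3$ has isotropic orthogonal complement.

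Let $v_2=e_3+e_4$, which has norm $4$. Its stabilizer in $\Or(X_3)$ is the orthogonal group of $x^2-2y^2$, on which $\theta$ is trivial. So for a small $\Or(X_3)$-stable lattice $\Lambda\subset U_2$, we can define $\varphi_2$ to be $\theta(t)$ on $tv_2+\Lambda$ for $t\in\Or(X_3)$, and zero elsewhere. Put $\varphi=\varphi_2\otimes\bigotimes_{q\ne2}\mathbf 1_{L_q}$ and
\[
\ff(h)=\theta(h)\sum_{v\in U,\ Q(v)=4}\varphi(h^{-1}v).
\]
Let $K_2$ be the stabilizer of $\ff$ in $\Or(\Lambda)$. It is open and contains $\Or(X_3)\supset\Or(P_2)$. So (H1)--(H3) hold in genus $m-2$ for all $p\ge5$, and (H1) holds in genus $m-3$.

Let $X_4$ be the span of $e_1,\dots,e_4$, a proper subspace of $U_2$, and let $v_0=(2,0,\dots,0)\in L$. Choose $h\in H(\Q_2)$ with $hv_2=v_0$ and $hX_4\cap U=\Q v_0$. Choose $h'$ in the $\Spin(U_2)$-orbit of $h$ with $h'X_4\cap U=0$. Both choices are possible, because each unwanted rational vector excludes a set of measure zero.

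As $\Lambda$ shrinks, the vectors contributing to $\ff(h)$ and $\ff(h')$ stay in a fixed finite set. Eventually only those in $h\Or(X_3)v_2$ and $h'\Or(X_3)v_2$, respectively, remain. Since $-v_2\notin\Or(X_3)v_2$, we get $\ff(h)=\pm1$ and $\ff(h')=0$ for small $\Lambda$. So $\ff$ is not spin-invariant modulo any prime. This proves (1).

Now let $g\le m-3$. By unfolding, each Fourier coefficient of $\Theta_{\phi,\ff}$ is a sum of integrals
\[
\int_{\Or(P)(\Q)\backslash H(\A_f)}\phi(h^{-1}x)\,\varphi(h^{-1}v)\,\theta(h)\,dh,
\]
where $P$ is the orthogonal complement of the span of $x$ and $v$. Left translation by $t\in\SO(P)(\A_f)$ multiplies the integrand by $\theta(t)$. Since $\dim P\ge2$, the inner integral over $\Or(P)(\Q)\backslash\Or(P)(\A_f)$ vanishes. This proves (2).
\end{proof}

The same computation shows that the spin-invariant form $\theta$ lifts to zero in genus $m-2$.

\begin{remark}
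Even at level one, the threshold modulo $p$ differs from the one over $\C$. Subject to Arthur's classification, M\"uller \cite{Muller} shows that the theta series of the even unimodular lattices of rank $m\ge24$ are linearly independent over $\C$ in genus $3m/4$.

On the other hand, let $S>0$ have size $m-13$. By \eqref{eq:coeff}, $\sum_ir(L_i,S)/\#\Or(L_i)$ is a sum of masses of a definite orthogonal group in $13$ variables. By the mass formula \cite[\S2]{GHY}, each of these masses lies in $\Z[\frac12]\,\zeta(-1)\zeta(-3)\cdots\zeta(-11)$, so it is divisible by $691$. Hence the analogue of Corollary \ref{cor:unimodular} in genus $m-13$ fails at the prime $691$, for every $m\ge16$.
\end{remark}

\appendix

\section{Forms on a definite quaternion algebra}

We keep the notation of \S\ref{ss:passage} and \S\ref{ss:end}.

\subsection{Multiplicity one}
Since $p\ge5$, the finite subgroups of $B^\times/\Q^\times$ have order prime to $p$. So forms on $B^\times$ modulo $\fP$ lift to characteristic zero. More precisely,
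\[
\cA=\bigoplus_\sigma\sigma\otimes\mathrm{Hom}_{R_p^\times}(\sigma,\cA),\qquad\sigma=\Sym^k\otimes{\det}^j,
\]
and each multiplicity space is the reduction of a lattice of classical forms of weight $k+2$ and level prime to $p$.

Each automorphic representation $\pi$ occurring in these forms has a two-dimensional $p$-adic Galois representation $r_\pi$. Its Frobenius polynomial at $q\notin\Sigma$ is $X^2-T_qX+qS_q$, where $S_q$ is the action of the central element $q\in\Q_q^\times$. If $\pi$ has infinite dimension, then $r_\pi$ is crystalline at $p$, with Hodge--Tate weights differing by $k+1$. It is also compatible with the local Langlands correspondence at the other primes \cite{Carayol}. We write $D_q$ for a decomposition group at $q$ and $\epsilon$ for the cyclotomic character modulo $p$.

\begin{proof}[Proof of Proposition \ref{prop:mult}]
(1) By the Chebotarev density theorem, the traces and determinants of the $r_\pi$ take values in the integral Hecke algebra. Reducing them gives locally constant maps $\mathrm t,\delta\colon\mathrm{Gal}(\overline\Q/\Q)\to\T$ with
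\[
\mathrm t(1)=2,\qquad \mathrm t(x)\mathrm t(x')=\mathrm t(xx')+\delta(x')\,\mathrm t(xx'^{-1}).
\]
By Chebotarev again, the values of $\mathrm t$ are exactly the $T_q$, and those of $\delta$ are the $qS_q$. So the span of the $yT_q$ is a ring containing $Y$ and all the $T_q$.

(2) Since $\ee_1\cA_\fm\ne0$, there is a representation $\pi$, with Hecke eigenvalues reducing to those of $\fm$, such that $\ee_1\pi\ne0$. Write $r=r_\pi$, and let $\bar r$ be its semisimplified reduction.

Let $q\in\Sb_1$. If $\pi_q$ had a non-zero vector fixed by $\Gamma(q^{n_0})$, its translates would span $\pi_q$, and by (D1) they would all be killed by $\ee_{\xi_q}$. So $\pi$ has infinite dimension, and every twist of $\pi_q$ has conductor exponent greater than $n_0$. Reduction modulo $p$ preserves Swan conductors. Therefore
\begin{equation}\label{eq:swan}
\text{for $q\in\Sb_1$, every twist of $\bar r|_{D_q}$ has Swan conductor greater than $n_0-2$.}
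\end{equation}

We will use the following consequence of the classification of finite subgroups of $\mathrm{PGL}_2$, valid for $p\ge5$. If an irreducible two-dimensional representation has finite solvable projective image and reducible reduction, then this image is dihedral of order $2p^i$ with $i\ge1$. The group $D_q$ has no such quotient when $p\nmid q^2-1$, because Frobenius acts on tame inertia by $q$-th powers. The inertia group at an odd prime $q\ne p$ has no such quotient either, because its tame quotient is abelian.

\emph{Step 1: $\bar r$ is irreducible.} Suppose that $\bar r=\psi_1\oplus\psi_2$, and put $\omega=\psi_1/\psi_2$. Let $q_1$ be a prime at which $B$ ramifies. Then $r|_{D_{q_1}}$ is irreducible or special. Since $p\nmid q_1^2-1$, it must be special, and $\omega|_{D_{q_1}}=\epsilon^{\pm1}$.

Let $d=\prod_{q\in\Sigma}(q-1)$. The $q_0$-primary part of $\omega^d$ is unramified outside $q_0$ and trivial on $D_{q_1}$. So it is a character of the finite group $\Z_{q_0}^\times/\overline{q_1^{\Z}}$. This bounds the order of $\omega$ on $1+q_0\Z_{q_0}$ in terms of $\Sigma$, which contradicts \eqref{eq:swan} for large $n_0$.

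Eigenforms in $\cE$ have reducible Galois representations, so $\cA[\fm]\cap\cE=0$.

\emph{Step 2: the prime $p$.} By the theorems of Deligne and Fontaine \cite[\S2]{Edixhoven}, inertia at $p$ acts on $\bar r$ through the characters $\{\epsilon^{k+1},1\}$ or $\{\epsilon_2^{k+1},\epsilon_2^{p(k+1)}\}$, twisted by a power of $\epsilon$ that records $j$. Here $\epsilon_2$ is a fundamental character of level two.

Since $2(k+1)<p-1$, these characters determine $\sigma$ among the weights allowed in $\cA$. Their ratio does not have order $2$, so $\bar r\not\simeq\bar r\otimes\epsilon^{(p-1)/2}$. Hence $\bar r$ remains irreducible over $\Q(\zeta_p)$.

\emph{Step 3: local lifting rings.} We consider framed lifting rings with fixed determinant. At $p$, the crystalline ring is in the Fontaine--Laffaille range, so it is formally smooth of relative dimension $4$ \cite[\S2.4.1]{CHT}.

At $q\in\Sb$, the unrestricted ring is formally smooth of relative dimension $3$ whenever $H^0(D_q,\mathrm{ad}^0\bar r\otimes\epsilon)=0$. If $m\ge9$ and $q\in\Sb_1$, this holds because $q$ is odd and $\bar r$ is irreducible on inertia, by (D2) and the fact recalled above.

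In all other cases $p\nmid q^2-1$. Then $\epsilon^2\ne1$ on $D_q$ and $H^1(D_q,\epsilon^{-1})=0$. So a non-zero $D_q$-map $\bar r\to\bar r\otimes\epsilon$ has rank one, and it forces $\bar r|_{D_q}$ to be a twist of $1\oplus\epsilon$. For $q\in\Sb_1$ this is excluded by \eqref{eq:swan}.

If it happens at a prime where $B$ ramifies, then every lift of $\bar r$ arising from $B^\times$ is special at $q$. In that case we use the Steinberg component of the lifting ring, which is formally smooth of relative dimension $3$ \cite[\S5]{Shotton}.

\emph{Step 4: patching.} Let $\chi$ be the character by which $Y$ acts on $\cA[\fm]$. The torus $\F_{p^2}^\times$ acts on $\sigma$ with distinct characters. So it suffices to prove multiplicity one for the eigenforms in $\mathrm{Hom}_{R_p^\times}(\sigma,\cA)$ on which $\A_f^\times\prod_{q\in\Sb}E_q^\times$ acts by $\chi$.

Lift this character to the ring of integers $\cO_0$ of a large finite extension of $\Q_p$, compatibly with the weight. For this, multiply the Teichm\"uller lift by a suitable $p$-adic power of the character $\widehat B^\times\xrightarrow{\Nm}\A_f^\times/\Q^\times\to1+p\Z_p$.

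Consider the $\cO_0$-valued forms with this weight, level and character, localized at $\bar r$. Let $\mathcal M$ be the dual of this module, and let $\T_0$ be its Hecke algebra away from $\Sigma$. The stabilizers have order prime to $p$ modulo the centre. Hence this module of forms commutes with reduction, and its analogues at Taylor--Wiles levels are free over the group rings of the diamond operators.

By Step 2 the Taylor--Wiles hypothesis holds; the exceptional case for $p=5$ does not occur over $\Q$. The patching construction \cite[\S2.2]{Kisin} uses the level at $\Sb$ only through the properties just stated. It gives:
\begin{itemize}
\item a power series ring $\mathcal R_\infty$ over the completed tensor product of the rings of Step 3;
\item a power series ring $\mathcal S_\infty$ over $\cO_0$, of the same dimension, with a map to $\mathcal R_\infty$;
\item an $\mathcal R_\infty$-module $\mathcal M_\infty$ that is finite free over $\mathcal S_\infty$, with $\mathcal M_\infty/\mathfrak a\mathcal M_\infty=\mathcal M$ for the augmentation ideal $\mathfrak a$ of $\mathcal S_\infty$.
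\end{itemize}
The ring $\mathcal R_\infty$ acts on $\mathcal M$ through a surjection onto $\T_0$.

By Step 3, $\mathcal R_\infty$ is regular. As in \cite{Diamond}, the Auslander--Buchsbaum formula shows that $\mathcal M_\infty$ is free over $\mathcal R_\infty$. Hence $\mathcal M$ is free over $\T_0$.

A character of $E_q^\times$ occurs at most once in an irreducible complex representation of $B_q^\times$ \cite{Waldspurger}. Together with strong multiplicity one, this shows that $\mathcal M$ has rank one. The space of eigenforms modulo $p$ is dual to the cosocle of $\mathcal M$, so it has dimension one.
\end{proof}

\subsection{CM points}
Choose an odd prime $\ell\notin\Sigma$ that splits in $E$. Identify $R_\ell$ with $\mathrm M_2(\Z_\ell)$ so that $E_\ell$ is diagonal, and put
\[
u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad d(x)=\begin{pmatrix}x&0\\0&1\end{pmatrix},\qquad u_n=u(\ell^{-n})\qquad\text{in }B_\ell^\times .
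\]
We use the following case of \cite[Corollary 2.10]{CV}.

\begin{theorem}[Cornut--Vatsal]\label{thm:CV}
Let $\cU\subset\widehat B^\times$ be a compact open subgroup. Let $g_1,\dots,g_r\in\widehat E^\times$ have $\ell$-components that are pairwise distinct modulo $E^\times\Q_\ell^\times$. Then the following holds for all large $n$. Given $t\in\widehat E^\times$ and $x_i\in tg_i\widehat B^1$, there is $t_0\in\widehat E^\times$ such that $t_0g_iu_n\in B^\times x_i\,\cU$ for all $i$.
\end{theorem}

The trace argument in Step 3 below is due to Vatsal \cite{Vatsal}; see also \cite[\S5]{CH}.

\begin{proof}[Proof of Proposition \ref{prop:CM}]
\emph{Step 1: modifying the forms.} Let $\Sigma_E$ be the non-empty set of primes outside $\Sigma$ that ramify in $E$. For $q\in\Sigma_E$, let $\varpi_q$ be a uniformizer of $E_q$, and choose $c_q\in\kappa$ with $c_q^2\chi_q(q)=1$. Put
\[
f^\sharp=\Big(1-\frac1\ell\sum_{j\bmod\ell}u(j/\ell)\Big)\prod_{q\in\Sigma_E}(1+c_q\varpi_q)\,f .
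\]
This operator kills $\cE$. It follows that $f_1^\sharp$ and $f_2^\sharp$ are eigenfunctions of
\[
Y'=Y\prod_{q\in\Sigma_E}E_q^\times\prod_{q\ne\ell}\cO_{E,q}^\times
\]
with a common character, which we still call $\chi$. They are fixed by $u(\Z_\ell)$ and $d(\Z_\ell^\times)$.

They are also non-zero. Indeed, suppose that $f$ is fixed by $R_q^\times$ and that $(1+c_q\varpi_q)f$ is fixed by $\widehat B^1$. Then $f$ is fixed by two distinct maximal compact subgroups of $B_q^1$, hence by $\widehat B^1$, by Lemma \ref{lem:tits}. So $\prod_q(1+c_q\varpi_q)f_i$ is not fixed by $\widehat B^1$. Since it is fixed by $\SL_2(\Z_\ell)$, the same lemma shows that it is not fixed by $u(1/\ell)$. Thus $f_i^\sharp\ne0$.

\emph{Step 2: class groups.} Let $G=\widehat E^\times/E^\times Y'$. Since $Y'/\A_f^\times$ is compact, the group $(E^\times\cap Y'd(1+\ell\Z_\ell))/\Q^\times$ is finite. It embeds in $1+\ell\Z_\ell$, so it is trivial. Therefore $G$ is profinite, and $d$ embeds $1+\ell\Z_\ell$ in $G$ as an open subgroup.

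Write $G=G_0\times\Gamma$, with $G_0$ finite and $\Gamma\simeq\Z_\ell$. Extend $\chi$ to a character of finite order of $\widehat E^\times/E^\times$ that is trivial on $d(1+\ell\Z_\ell)$.

Let $g_1=1,g_2,\dots,g_r\in\widehat E^\times$ represent $G_0$. They satisfy the hypothesis of Theorem \ref{thm:CV}. To see this, let $t$ represent an element of $G_0$, with $t_\ell\in E^\times\Q_\ell^\times$. We may assume that $t_\ell=1$. Some power of $t$ equals $\gamma y$ with $\gamma\in E^\times$ and $y\in Y'$. The $\ell$-component shows that $\gamma\in\Q^\times$, so this power lies in $Y'$. For unramified $q$ the group $E_q^\times/\Q_q^\times\cO_{E,q}^\times$ is torsion-free. Hence $t\in Y'$.

For large $n$ we have $G_n:=G/d(1+\ell^n\Z_\ell)=G_0\times\Gamma_n$, with $\Gamma_n$ a cyclic $\ell$-group. Let $\eta\colon G_n\to\kappa^\times$ be a character with kernel $G_0$. Put
\[
\mathcal P_i=\sum_{t\in G_n}f_i^\sharp(tu_n)\,(\chi\eta)^{-1}(t).
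\]
This is well defined, because $d(x)u_n=u_n\,u((x-1)\ell^{-n})\,d(x)$.

\emph{Step 3: $\mathcal P_i\ne0$ for all large $n$.} Let $\F\subset\kappa$ be a finite field containing $\mu_\ell$ and the values of $f_1^\sharp$, $f_2^\sharp$ and $\chi$. Let $\ell^s$ be the order of the $\ell$-part of $\F^\times$. The trace from $\F(\eta)$ to $\F$ kills the roots of unity of $\ell$-power order outside $\F$, and it multiplies the others by a power of $\ell$. For large $n$ we have $\eta^{-1}(\mu_{\ell^s})=G_0\cdot d(1+\ell^{n-s}\Z_\ell)$.

Suppose that $\mathcal P_i=0$. Taking the trace of $\eta(t_0)\mathcal P_i$ gives
\begin{equation}\label{eq:trace}
\sum_{\nu=1}^r\chi(g_\nu)^{-1}f_\zeta(t_0g_\nu u_n)=0\qquad\text{for all }t_0\in\widehat E^\times .
\end{equation}
Here $\zeta=\eta(d(1+\ell^{n-s}))$ is a primitive $\ell^s$-th root of unity, and
\[
f_\zeta=\sum_{j\bmod\ell^s}\zeta^{-j}\,u(j/\ell^s)f_i^\sharp .
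\]

The average of $f_i^\sharp$ over $u(\ell^{-1}\Z_\ell)$ is zero. So the sum of the $f_\zeta$ over all primitive $\zeta$ is $\ell^sf_i^\sharp\ne0$. The group $d(\Z_\ell^\times)$ permutes these functions transitively, so none of them is zero. Since $u(\ell^{-s})f_\zeta=\zeta f_\zeta$, none of them is fixed by $\widehat B^1$.

Choose a compact open subgroup $\cU$, independent of $n$, that fixes all the $f_\zeta$ and contains $R_q^\times\cap\varpi_qR_q^\times\varpi_q^{-1}$ for some $q\in\Sigma_E$. Then $\Nm(\cU)\supset\Z_q^\times$. As $q$ ramifies in $E$, class field theory gives $\Q_{>0}\Nm(\widehat E^\times)\Nm(\cU)=\A_f^\times$. Hence $\widehat B^\times=B^\times\widehat E^\times\widehat B^1\cU$.

So $f_\zeta$ takes two different values on some coset $t\widehat B^1$ with $t\in\widehat E^\times$, say at $x_1$ and $x_1'$. Apply Theorem \ref{thm:CV} to $(x_1,tg_2,\dots,tg_r)$ and to $(x_1',tg_2,\dots,tg_r)$. This gives two different values of the left side of \eqref{eq:trace}, a contradiction.

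\emph{Step 4: convolution.} We have
\[
0\ne\mathcal P_1\mathcal P_2=\sum_{t'\in G_n}(\chi\eta)^{-1}(t')\sum_{t\in G_n}f_1^\sharp(tu_n)\,f_2^\sharp(t^{-1}t'u_n).
\]
So the inner sum is non-zero for some $t'\in\widehat E^\times$.

Let $C=Y\cdot d(1+\ell^n\Z_\ell)\prod_{q\ne\ell}\cO_{E,q}^\times$. The kernel of $\widehat E^\times/E^\times C\to G_n$ is a $2$-group. Hence the inner sum remains non-zero when it is taken over $\widehat E^\times/E^\times C$.

Now $f_1^\sharp\otimes f_2^\sharp$ is obtained from $\Psi'$ by applying $\sharp$ in both variables. Expanding the two operators expresses this sum as a linear combination of sums $I(\Psi';a,b)$. In each of them $a,b\in\widehat E^\times u_nR_\ell^\times$, and so $C(a,b)=C$. These CM pairs are balanced at every $q\notin\Sigma$, and one of them has $I(\Psi';a,b)\ne0$.
\end{proof}

\end{document}
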